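\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\db}{\overline\partial}
\newcommand{\pr}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Ve}{V_{\rm eff}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Quantization and singular CR reduction]
{Quantization commutes with singular reduction on strongly pseudoconvex CR manifolds}
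\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact Lie group $G$ act on a compact connected embeddable strongly pseudoconvex CR manifold $X$, and let $Y\neq\emptyset$ be the zero set of the momentum map. We prove that restriction to $Y$ is an isomorphism from the invariant CR functions on $X$ onto the CR functions on $Y/G$. This holds for smooth functions and at every Sobolev order, with a loss of exactly $\frac14\operatorname{codim}Y$ derivatives. Zero need not be a regular value, the stabilizers are arbitrary, and no circle action is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Let $(X,T^{1,0}X)$ be a compact strongly pseudoconvex CR manifold of dimension $2n+1$. The CR functions on $X$ form its quantum space. When $X$ is embeddable, the Szeg\H{o} projection onto this space is a Fourier integral operator with complex phase, by Boutet de Monvel--Sj\"ostrand \cite{BS}. An action of a compact Lie group $G$ gives a momentum map $\mu$ and a reduced space $X_G=\mu^{-1}(0)/G$. The principle that quantization commutes with reduction predicts that the invariant CR functions on $X$ are the CR functions on $X_G$. It is a main motivation for the study of equivariant Szeg\H{o} kernels.

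In the presence of a transversal CR $S^1$ action, Hsiao--Huang \cite{HH} found the asymptotic expansion of the invariant Szeg\H{o} kernel, and Hsiao--Huang--Shao \cite{HHS} computed two coefficients for every isotypic component. Without a circle action, Hsiao--Ma--Marinescu \cite{HMM} proved that restriction to $\mu^{-1}(0)$ is a Fredholm map with a loss of $\frac14\dim G$ derivatives. Hsiao--Huang--Ma--Marinescu \cite{HHMM} recently showed that it is bijective when $X_G$ is embeddable and of dimension at least three. All these works assume that $G$ acts freely on $\mu^{-1}(0)$, so that $0$ is a regular value. They rest on the stationary phase formula along the orbits, which is not uniform where the dimension of the orbits drops. Galasso--Hsiao \cite{GH} asked what happens when $0$ is not a regular value, and studied a different quantization, twisted by a line bundle, on torsion free CR manifolds. In this paper we answer the question for the CR functions themselves.

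For positive line bundles, the theorem of Guillemin--Sternberg \cite{GS} was extended to singular quotients by Sjamaar \cite{Sj}, and its index version by Meinrenken--Sjamaar \cite{MS}. These results concern finite dimensional spaces and give no control of norms. In the regular case the norms are asymptotically equal after a correction by the volume of the orbits \cite{HK,MZ}. In the singular case Li \cite{Li} compared them stratum by stratum, and Galasso \cite{Ga} showed that asymptotic unitarity fails near singular strata. To our knowledge, even for line bundles, no two-sided bound uniform in the tensor power was known for general singular quotients.

Here is the setting. Let $HX$ be the real part of $T^{1,0}X\oplus T^{0,1}X$, with complex structure $J$. Let $\omega_0$ be a real one form with kernel $HX$ such that $-\frac12d\omega_0(\cdot,J\cdot)$ is a metric on $HX$. The Reeb vector field $T$ is defined by $\omega_0(T)=-1$ and $d\omega_0(T,\cdot)=0$. We extend the metric to $TX$ by making $T$ a unit vector orthogonal to $HX$. The momentum map is $\langle\mu(x),\xi\rangle=\omega_0(\xi_X(x))$, where $\xi_X$ is the vector field induced by $\xi\in\mathfrak g$.

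\begin{ass}\label{ass}
$X$ is a compact connected orientable strongly pseudoconvex CR manifold of dimension $2n+1\geq3$, and it is CR embeddable in some $\C^N$. The compact Lie group $G$ acts on $X$ preserving $T^{1,0}X$ and $\omega_0$. The set $Y:=\mu^{-1}(0)$ is not empty.
\end{ass}

Embeddability is automatic if $n\geq2$ \cite{B}, and an invariant $\omega_0$ can always be found by averaging. Let $\A(X)$ be the algebra of smooth CR functions. Let $H^0_b(X)_s$ be the space of CR distributions in the Sobolev space $H^s(X)$, with norm $\|\cdot\|_s$. A superscript $G$ denotes invariant elements.

The space $X_G=Y/G$ is stratified by orbit types \cite{LW,SL}. Let $Y^\circ$ be the set of points of $Y$ near which the orbit type is constant on $Y$. It is open and dense in $Y$, and it is a submanifold of $X$ of constant codimension (see Section~\ref{s:red}). Put
\[
c:=\operatorname{codim}_XY^\circ,\qquad X_G^\circ:=Y^\circ/G .
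\]
If some point of $Y$ has finite stabilizer, then $c=\dim G$. In general $c$ may differ from $\dim G$; for $SU(2)$ acting on the first summand of $\C^2\oplus\C^r$ and $X$ the unit sphere, $c=4$.

The orthogonal complement of the orbit directions in $TY^\circ\cap HX$ is $J$-invariant. It makes $X_G^\circ$ a strongly pseudoconvex CR manifold, in general not compact. Let $dv_{X_G}$ be the volume form of the quotient metric. It is a constant multiple of the contact volume form, so it is preserved by the flow of $T$, which descends to $X_G^\circ$. Thus $-iT$ is self-adjoint on $L^2(X_G^\circ,dv_{X_G})$. Let $\Ve(y)$ be the volume of the orbit of $y\in Y^\circ$.

\begin{definition}\label{def}
A function on $X_G$ is smooth if it is induced by an element of $C^\infty(X)^G$. Let $\A(X_G)$ be the algebra of smooth functions on $X_G$ which are CR on $X_G^\circ$. For $s\in\R$, let $H^0_b(X_G)_s$ be its completion in the norm
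\[
\|f\|_{X_G,s}:=\big\|(1-T^2)^{s/2}\big(\Ve^{1/2}f\big)\big\|_{L^2(X_G^\circ,\,dv_{X_G})}.
\]
\end{definition}

If $\dim X_G=1$, the CR condition is void. In that case $X_G$ bounds a canonical Riemann surface $\Omega_G$ (Section~\ref{s:red}), and we let $\A(X_G)$ consist of the boundary values of the holomorphic functions on $\Omega_G$ which are smooth up to the boundary. In all cases, restriction to $Y$ defines the Guillemin--Sternberg map
\[
\sigma_G:\A(X)^G\to\A(X_G).
\]

\begin{theorem}\label{main}
Under Assumption~\ref{ass}, the following hold.
\begin{enumerate}
\item[(i)] $\sigma_G:\A(X)^G\to\A(X_G)$ is an isomorphism of algebras which preserves the supremum norm.
\item[(ii)] For every $s\in\R$ there is $C_s>0$ such that
\begin{equation}\label{e:main}
C_s^{-1}\|u\|_s\leq\|\sigma_Gu\|_{X_G,s-\frac c4}\leq C_s\|u\|_s,\qquad u\in\A(X)^G .
\end{equation}
\end{enumerate}
Consequently $\sigma_G$ extends to a bounded isomorphism
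\[
\sigma_G:H^0_b(X)^G_s\longrightarrow H^0_b(X_G)_{s-\frac c4}\qquad\text{for every }s\in\R .
\]
\end{theorem}

When $G$ acts freely on $Y$ and $\dim X_G\geq3$, the norms $\|\cdot\|_{X_G,s}$ are equivalent on CR functions to the usual Sobolev norms, and we recover the isomorphism of \cite{HHMM} for strongly pseudoconvex $X$. Note that \cite{HMM,HHMM} need positivity of the Levi form only near $Y$, whereas we use it on all of $X$. In the singular case, Examples~\ref{ex1} and~\ref{ex2} show that neither the weight $\Ve$ nor the completion can be dropped from Definition~\ref{def}.

Suppose now that the flow of $T$ is CR. This is the Sasakian case, and it includes transversal CR $S^1$ actions. Let $\A_m(X)^G$ and $\A_m(X_G)$, $m\in\R$, be the subspaces on which $T=im$. Let $S^G_m$ be the reproducing kernel of $\A_m(X)^G\subset L^2(X)$, that is, the invariant Szeg\H{o} kernel. Let $S^{\rm red}_m$ be that of $\A_m(X_G)\subset L^2(\Ve\,dv_{X_G})$.

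\begin{corollary}\label{cor}
If the flow of $T$ is CR, then $\sigma_G:\A_m(X)^G\to\A_m(X_G)$ is bijective for every $m$. There is $C>0$, independent of $m$, such that for all $u\in\A_m(X)^G$
\[
C^{-1}\|u\|_0^2\leq(1+|m|)^{-\frac c2}\int_{X_G^\circ}|\sigma_Gu|^2\,\Ve\,dv_{X_G}\leq C\|u\|_0^2 ,
\]
and for all $y\in Y$, singular or not,
\[
C^{-1}S^G_m(y,y)\leq(1+|m|)^{\frac c2}S^{\rm red}_m(y,y)\leq CS^G_m(y,y).
\]
\end{corollary}

For the circle bundle of a positive line bundle $L$, this says that Sjamaar's isomorphism for $L^m$, multiplied by $m^{-c/4}$, is bounded and has a bounded inverse, uniformly in $m\geq1$.

The proof uses no expansion of the invariant Szeg\H{o} kernel. We fill $X$ by a Stein space $\Omega$ and extend the momentum map to it. The main geometric step, Proposition~\ref{p:tent}, says that an invariant holomorphic function takes the same value at a point $z$ as at some point of the zero set lying in a nonisotropic approach region over $z$. This is a quantitative form of the Kempf--Ness minimum property \cite{KN,GS}, and it holds uniformly across all strata. Combined with an absorption argument of the kind used by Luecking \cite{Lu} for reverse Carleson inequalities, it yields \eqref{e:main} up to a compact error. We remove the error by using multiplicativity, an idea which also appears in \cite{HHMM}. Surjectivity is a Hartogs--Bochner theorem for the singular boundary $X_G$. We prove it by $L^2$ duality, in the spirit of \cite{KR}; for compactly supported data on Stein spaces, see \cite{OV,Ru}.

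\section{Preliminaries}

\subsection{Notations and the Stein filling}

We write $A\lesssim B$ if $A\leq CB$ with $C$ independent of the functions and points involved, and $A\asymp B$ if also $B\lesssim A$. We put $d^c\rho=-d\rho\circ J$. Let $\nu$ be the Riemannian volume measure of $Y^\circ$. Its direct image on $X_G^\circ$ is $\Ve\,dv_{X_G}$. The tangent space at $z$ to the orbit of $z$ is denoted by $\underline{\mathfrak g}_z$.

Since $X$ is embeddable, it is the smooth boundary of a connected strongly pseudoconvex Runge domain $\Omega$, relatively compact in a normal Stein space $\Omega'$ of dimension $n+1$ with finitely many singular points, none on $X$ \cite{HL,Heu,Oh}. Every $u\in\A(X)$ extends uniquely to a holomorphic function on $\Omega$, smooth up to $X$ \cite{KR}. The filling is unique, and the action extends to $\ol\Omega$, holomorphically on $\Omega$ and smoothly up to $X$. The Szeg\H{o} projection is continuous on every $H^s(X)$ \cite{BS,Ko}. Hence $\A(X)^G$ is dense in $H^0_b(X)^G_s$.

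Fix an invariant defining function $\rho$, smooth and strictly plurisubharmonic on $\ol\Omega$, with $d^c\rho|_{TX}=-\omega_0$. (Convexify a defining function with this differential, glue it to a strictly plurisubharmonic function in the interior, and average.) The momentum map extends by $\langle\mu,\xi\rangle=-d^c\rho(\xi_\Omega)$. Let $Z\subset\Omega$ be its zero set, including the singular points of $\Omega$.

Let $\nabla\rho$ be the gradient for the K\"ahler form $dd^c\rho$. The flow of $-\nabla\rho/|\nabla\rho|^2$ identifies a neighborhood of $X$ in $\ol\Omega$ equivariantly with a collar $X\times[0,\ep_0]$, where $\ep_0\leq1$ and the second coordinate is $t=-\rho$. The contraction of $dd^c\rho$ with $\nabla\rho$ is $d^c\rho$, so the derivative of $\mu$ along $\nabla\rho$ is $\mu$. Therefore
\begin{equation}\label{e:prod}
Z\cap\big(X\times(0,\ep_0]\big)=Y\times(0,\ep_0].
\end{equation}
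Vector fields on $X$ are extended to the collar independently of $t$. The vector field $\ol L:=\pr_t+iJ\pr_t$ is invariant and of type $(0,1)$, and $\ol L=\pr_t-iT$ on $X$. Integrals over subsets of $X\times(0,\ep_0)$ are taken with respect to $dv_X\,dt$, and those over subsets of $Y\times(0,\ep_0)$ with respect to $d\nu\,dt$.

\subsection{Reduction of the filling}\label{s:red}

We use the invariant theory of Stein spaces due to Heinzner \cite{He} and Heinzner--Huckleberry--Loose \cite{HHL}; see also \cite{Sj} for the stratification. It is applied to the invariant strictly plurisubharmonic exhaustion $-\log(-\rho)$, whose momentum map has zero set $Z$.

\begin{theorem}\label{t:quot}
{\rm(a)} There are a connected normal Stein space $\Omega_G$ and an invariant holomorphic map $p:\Omega\to\Omega_G$ with $p^*\OO(\Omega_G)=\OO(\Omega)^G$, which induces a homeomorphism $Z/G\to\Omega_G$.

{\rm(b)} Let $Z^\circ$ be the set of smooth points of $\Omega$ in $Z$ near which the orbit type is constant on $Z$. It is a submanifold, open and dense in $Z$. Its image $\Omega_G^\circ$ is a connected complex manifold, whose complement in $\Omega_G$ is a nowhere dense analytic set.

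{\rm(c)} For $z\in Z^\circ$, the orthogonal complement $E_z$ of $\underline{\mathfrak g}_z$ in $T_zZ^\circ$ is $J$-invariant, and $dp$ maps it isomorphically onto $T_{p(z)}\Omega_G^\circ$. The function $\rho|_Z$ induces a continuous function $\rho_G$ on $\Omega_G$, smooth on $\Omega_G^\circ$. The form $\omega_G=dd^c\rho_G$ is K\"ahler on $\Omega_G^\circ$, and $dp|_{E_z}$ is an isometry.
\end{theorem}

Put $\ell=\dim_\C\Omega_G$. By \eqref{e:prod}, $\ell\geq1$, and $\Omega_G^\circ$ has the collar $X_G^\circ\times(0,\ep_0]$. Thus $\Omega_G^\circ$ has the smooth boundary $X_G^\circ$, of dimension $2\ell-1$, with the CR structure described in the introduction. Since $\Omega_G^\circ$ is connected, all orbits in $Y^\circ$ have the same type. So $c$ is well defined and $\Ve$ is bounded. If $\ell=1$, the set $\Omega_G\setminus\Omega_G^\circ$ is discrete, so by \eqref{e:prod} it misses the collar. Then $\Omega_G\cup X_G$ is a compact bordered Riemann surface.

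\subsection{Estimates for holomorphic functions}

Let $\dist$ be the Carnot--Carath\'eodory distance of $X$. It is $G$-invariant, and its balls $B(x,r)$ have volume $\asymp r^{2n+2}$ for $r\leq1$. Cover the collar by finitely many holomorphic charts of $\Omega'$. For nearby $x,y\in X$, the ball-box theorem gives
\begin{equation}\label{e:bb}
\dist(x,y)^2\asymp|x-y|^2+|\pr\rho(y)(x-y)| .
\end{equation}
For $z=(x,t)$ with $0<t\leq\ep_0/2$, and $0<r\leq\frac34$, put
\[
Q_r(z)=\{(x',t');\ \dist(x,x')<r\sqrt t,\ |t'-t|<r^2t\},\qquad f^*(z)=\sup_{Q_{1/2}(z)}|f| .
\]
Dilate a chart centered at $z$ by $t^{-1}$ in the complex normal direction and by $t^{-1/2}$ in the complex tangential directions. By \eqref{e:bb}, the image of $Q_r(z)$ lies between two balls of radii $\asymp r^2$ and $\asymp r$, uniformly in $z$. The interior estimates for $\db$ therefore give, for holomorphic $F$, smooth $v$, and a fixed smooth section $\Xi$ of $\C HX$,
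\begin{gather}
F^*(z)^2\lesssim t^{-n-2}\int_{Q_{3/4}(z)}|F|^2,\label{e:mv}\\
|F(z')-F(z)|\lesssim rF^*(z)\quad\text{for }z'\in Q_r(z),\ r\leq\tfrac14,\label{e:osc}\\
|\nabla^jF(z)|\lesssim t^{-j}F^*(z),\qquad|\Xi F(z)|\lesssim t^{-1/2}F^*(z),\label{e:cauchy}\\
|v(z)|^2\lesssim t^{-n-2}\int_{Q_{1/2}(z)}|v|^2+t\,(\db v)^*(z)^2.\label{e:ell}
\end{gather}

Let $0<\ep\leq\ep_0/4$; its value will be fixed in Proposition~\ref{p:tent}. Put
\[
\cC=X\times(0,\ep),\qquad\cZ=Y\times(0,\ep),\qquad K=\{\rho\leq-\ep\}.
\]
For $U\in\OO(\Omega)$, let $|\nabla^{\leq j}U|$ be the sum of the moduli of its derivatives of order at most $j$ in the charts, and let $U_j^*=|\nabla^{\leq j}U|^*$. Write $\|U\|_s$ for the $H^s(X)$ norm of the boundary value of $U$, and $\|U\|_s=\infty$ if $U$ has no boundary value in $H^s(X)$. The classical description of Sobolev norms of harmonic functions (see \cite{Be,Lig}) gives, for every integer $j\geq0$ with $j>s$,
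\begin{equation}\label{e:sob}
\|U\|_s^2\asymp\int_\cC|\nabla^{\leq j}U|^2\,t^{2(j-s)-1}.
\end{equation}
By the maximum principle, the right side controls $\sup_K|U|^2$, and $\ep$ may be replaced by $\ep_0$ in it. Every element of $H^0_b(X)_s$ is the boundary value of a unique $U$.

We also need the $L^2$ estimate of H\"ormander and Demailly \cite{D82}.

\begin{theorem}\label{t:hd}
Let $(M,\omega)$ be a K\"ahler manifold of dimension $N$ which admits some complete K\"ahler metric. Let $\mathcal F$ be a Hermitian holomorphic line bundle with curvature at least $\kappa\omega$, where $\kappa>0$ is continuous. If $\alpha$ is a $\db$-closed $\mathcal F$-valued $(N,q)$ form, $q\geq1$, with $\int\kappa^{-1}|\alpha|^2<\infty$, then $\alpha=\db v$ with $\int|v|^2\lesssim\int\kappa^{-1}|\alpha|^2$.
\end{theorem}

\begin{lemma}\label{l:dbar}
Let $a>0$, and let $\alpha$ be a smooth $\db$-closed $(0,1)$ form on $\Omega$, supported in the collar, with $\int|\alpha|^2t^{a+1}<\infty$. There is a smooth $v$ on $\Omega_{\rm reg}$ with $\db v=\alpha$ and
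\[
\int_{X\times(0,\ep_0)}|v|^2t^a\lesssim\int|\alpha|^2t^{a+1}.
\]
If $\alpha$ is invariant, $v$ can be chosen invariant.
\end{lemma}

\begin{proof}
The manifold $\Omega_{\rm reg}$ is closed in the complement of a finite set in some $\C^N$, so it has a complete K\"ahler metric. By Cartan's theorem A, finitely many holomorphic vector fields on $\Omega'_{\rm reg}$ span the tangent space at each regular point of $\ol\Omega$. Their wedge products define a semipositive metric on the anticanonical bundle $\mathcal F$. Multiply this metric by $(-\rho)^a$, and use $dd^c(-\log(-\rho))\geq dd^c\rho/|\rho|$. Then apply Theorem~\ref{t:hd} to $\alpha$, regarded as an $\mathcal F$-valued $(n+1,1)$ form. For the last assertion, average over $G$.
\end{proof}

Since $\Omega$ is normal, holomorphic functions on $\Omega_{\rm reg}$ extend to $\Omega$.

\section{Local geometry of the zero level set}

We begin with the volume of $Y$ in small balls.

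\begin{proposition}\label{p:ahl}
For $0<r\leq1$ we have $\nu(B(x,r))\lesssim r^{2n+2-c}$ for all $x\in X$, and $\nu(B(y,r))\asymp r^{2n+2-c}$ for all $y\in Y$.
\end{proposition}

\begin{proof}
Let $\mathcal H^e$ be Hausdorff measure and let $D(z,r)$ denote Riemannian balls. Call a set $A$ $e$-regular near $z$ if $\mathcal H^e(A\cap D(z',r))\asymp r^e$ for all $z'\in A$ near $z$ and all small $r$. Let $A$ be the zero set of an equivariant momentum map for a compact group on a symplectic manifold. We claim that if $A$ has pure dimension $e$ near $z$, then it is $e$-regular near $z$.

Let $H$ be the stabilizer of $z$. By the Marle--Guillemin--Sternberg normal form \cite[\S2]{SL}, a diffeomorphism of the ambient manifold near $z$ takes $A$ to $\R^k\times\mathcal N$. Here $\mathcal N$ is the zero set of the quadratic momentum map of a symplectic representation of $H$ without nonzero fixed vectors. In particular $A$ is locally semialgebraic, so its dimension makes sense, and its Hausdorff measure is a product measure.

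We argue by induction on the dimension and the number of components of $H$. If $\mathcal N=\{0\}$, the claim is clear. Otherwise the cone $\mathcal N$ has pure dimension $e'=e-k\geq1$, and the stabilizers of its nonzero points are proper subgroups of $H$. By induction, compactness of the unit sphere, and homogeneity, there is $c_0\in(0,1)$ such that
\[
\mathcal H^{e'}(\mathcal N\cap D(v,r))\asymp r^{e'}\qquad\text{for }v\in\mathcal N,\ 0<r\leq c_0|v| .
\]
Summing over dyadic shells gives the same estimate for $v=0$ and all $r$. Let $r>c_0|v|$. Then $D(v,r)$ lies in $D(0,(1+c_0^{-1})r)$. It contains $D(0,r/2)$ if $r\geq2|v|$, and it contains $D(v,c_0r/2)$ otherwise. So the estimate holds for all $v\in\mathcal N$ and all $r$, and the claim follows.

Apply the claim to $Y\times(0,\ep_0)$. By Theorem~\ref{t:quot}(b), it has pure dimension $2n+2-c$, and the complement of $Y^\circ\times(0,\ep_0)$ has lower dimension. Choose local coordinates $(x',\theta)\in\R^{2n}\times\R$ on $X$ with $T=\pr_\theta$. The flow of $T$ preserves $\mu$, so $Y=Y'\times I$ for an interval $I$, and $Y'$ is $(2n-c)$-regular. Let $y=(y',\theta_y)\in Y$, and write $H_yX$ as the graph of a linear function $\Lambda_y$. By the ball-box theorem, $B(y,r)$ lies between two sets
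\[
\{|x'-y'|<r',\ |\theta-\theta_y-\Lambda_y(x'-y')|<r'^2\},\qquad r'\asymp r .
\]
Fubini's theorem gives $\nu(B(y,r))\asymp r^{2n-c}r^2$. Finally, if $B(x,r)$ contains a point $y\in Y$, then it lies in $B(y,2r)$.
\end{proof}

The next result locates the fibers of $p$ near the boundary.

\begin{proposition}\label{p:tent}
There are $\ep>0$ and $C_0>0$ with the following property. For every $z=(x,t)\in\cC$ there is $w\in Z$ with $p(w)=p(z)$ such that either $w\in K$, or
\[
w=(y,\tau)\in\cZ,\qquad t\leq\tau,\qquad\dist(x,y)\leq C_0\sqrt\tau .
\]
\end{proposition}

\begin{proof}
By Theorem~\ref{t:quot}(a), there is $w\in Z$ with $p(w)=p(z)$. Suppose that $w=(y,\tau)$ with $\tau<\ep$. In a chart around $w$, consider the Levi polynomial
\[
\Phi(\zeta)=-2\sum_j\frac{\pr\rho}{\pr\zeta_j}(w)(\zeta_j-w_j)-\sum_{j,k}\frac{\pr^2\rho}{\pr\zeta_j\pr\zeta_k}(w)(\zeta_j-w_j)(\zeta_k-w_k).
\]
There are $c_0,r_0>0$, independent of $w$, such that the points $\zeta\in\Omega$ with $|\zeta-w|\leq r_0$ lie in the collar and satisfy
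\begin{equation}\label{e:levi}
\operatorname{Re}\Phi(\zeta)\geq-\rho(\zeta)-\tau+c_0|\zeta-w|^2 .
\end{equation}
Let $\chi$ be a cut-off function supported in $|\zeta-w|<r_0$ and equal to $1$ for $|\zeta-w|\leq r_0/2$. Put $\Psi=1+\Phi/(2\tau)$. On $\Omega\cap\operatorname{supp}\chi$ we have $\operatorname{Re}\Psi\geq\frac12$. We fix $\ep$ so small that $\operatorname{Re}\Psi\geq2$ on $\Omega\cap\operatorname{supp}d\chi$, for every such $w$.

Keep $z$ and $w$ fixed, and let the integer $\lambda$ tend to $+\infty$. In this paragraph and the next, constants may depend on $z$ and $w$. We have $\db(\chi\Psi^{-\lambda})=O(2^{-\lambda})$ on $\Omega$. By Lemma~\ref{l:dbar} and interior estimates, there is $F_\lambda\in\OO(\Omega)$ with $F_\lambda=\chi\Psi^{-\lambda}+O(2^{-\lambda})$ on the orbits of $z$ and $w$. The average of $F_\lambda$ over $G$ takes the same value at $z$ and $w$. Hence
\begin{equation}\label{e:avg}
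\int_G(\chi\Psi^{-\lambda})(gz)\,dg=\int_G(\chi\Psi^{-\lambda})(gw)\,dg+O(2^{-\lambda}).
\end{equation}

The integral on the right is an average over the compact manifold $Gw$. On it $\rho=-\tau$, so $|\Psi|\geq1+c_0|\zeta-w|^2/(2\tau)$ by \eqref{e:levi}. Moreover $d\Phi(w)=-(d\rho+id^c\rho)(w)$ vanishes on $\underline{\mathfrak g}_w$, because $\rho$ is invariant and $\mu(w)=0$. Thus the phase $\log\Psi$ on $Gw$ has a critical point at $w$, the real part of its Hessian there is positive definite, and its real part is positive elsewhere. By stationary phase \cite[Theorem 7.7.5]{Ho}, the right side of \eqref{e:avg} is asymptotic to $c_1\lambda^{-\frac12\dim Gw}$ with $c_1\neq0$. So the left side does not decay exponentially. Therefore there is $g\in G$ with $gz\in\operatorname{supp}\chi$ and $|\Psi(gz)|\leq1$.

This inequality involves no constant. It implies $\operatorname{Re}\Phi(gz)\leq0$ and $|\Phi(gz)|\leq4\tau$. From \eqref{e:levi} we obtain
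\[
t+c_0|gz-w|^2\leq\tau,\qquad\text{and then}\qquad|\pr\rho(w)(gz-w)|\lesssim\tau ,
\]
with uniform constants. The points $gz$ and $w$ are at Euclidean distance $O(\tau)$ from $gx$ and $y$. So $\dist(gx,y)^2\lesssim\tau$ by \eqref{e:bb}. It remains to replace $w$ by $g^{-1}w$.
\end{proof}

\section{Global estimates for invariant holomorphic functions}

For fixed $z'=(x',t')$, the set of $z\in\cZ$ with $z'\in Q_{3/4}(z)$ has measure $\lesssim t'^{\,n+2-c/2}$, by Proposition~\ref{p:ahl}. Fubini's theorem gives, for $f\geq0$ and $a\in\R$,
\begin{equation}\label{e:fub}
\int_\cZ t^{a+\frac c2-n-2}\Big(\int_{Q_{3/4}(z)}f\Big)\lesssim\int_{X\times(0,2\ep)}f\,t^a .
\end{equation}
The same holds with $\cC$ in place of $\cZ$ and $0$ in place of $c$. Together with \eqref{e:mv} and \eqref{e:sob}, this shows that for all $U\in\OO(\Omega)$ and all integers $j\geq0$ with $j>s$,
\begin{equation}\label{e:carl}
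\int_\cC(U_j^*)^2\,t^{2(j-s)-1}+\int_\cZ(U_j^*)^2\,t^{2(j-s)-1+\frac c2}\lesssim\|U\|_s^2 .
\end{equation}
For invariant functions there is a reverse inequality.

\begin{proposition}\label{p:samp}
Let $a>-1$, and let $F\in\OO(\Omega)^G$ satisfy $\int_\cC|F|^2t^{a+1}<\infty$. Then
\[
\int_\cC|F|^2t^a\lesssim\int_\cZ|F|^2t^{a+\frac c2}+\sup_K|F|^2 .
\]
\end{proposition}

\begin{proof}
Let $0<r\leq\frac14$ and $w=(y,\tau)\in\cZ$. By Proposition~\ref{p:ahl}, $Q_r(w)\cap Z$ has measure at least $c_r\tau^{n+2-c/2}$, with $c_r>0$. Averaging \eqref{e:osc} over this set and using \eqref{e:mv}, we get
\[
|F(w)|^2\leq C_r\,\tau^{\frac c2-n-2}\int_{Q_r(w)\cap Z}|F|^2+Cr^2\tau^{-n-2}\int_{Q_{3/4}(w)}|F|^2 ,
\]
where $C$ does not depend on $r$. For $z=(x,t)\in\cC$, let $w$ be given by Proposition~\ref{p:tent}. Then $F(z)=F(w)$. If $w\notin K$, then $Q_{3/4}(w)$ is contained in
\[
\Gamma(z)=\{(x',t');\ t/4<t'<2\ep,\ \dist(x,x')<C_1\sqrt{t'}\},
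\]
where $C_1$ is a fixed constant. In either case,
\begin{equation}\label{e:pt}
|F(z)|^2\leq C_r\int_{\Gamma(z)\cap Z}|F|^2\,t'^{\,\frac c2-n-2}+Cr^2\int_{\Gamma(z)}|F|^2\,t'^{\,-n-2}+\sup_K|F|^2 .
\end{equation}

For $\eta>0$ put $\varpi(t)=t^a\min(1,t/\eta)$. By hypothesis, $I:=\int_\cC|F|^2\varpi$ is finite. Since $a>-1$, we have for each $z'=(x',t')$
\[
\int_{\{z\in\cC;\ z'\in\Gamma(z)\}}\varpi\lesssim t'^{\,n+1}\int_0^{4t'}\varpi(t)\,dt\lesssim t'^{\,n+2}\varpi(t'),
\]
uniformly in $\eta$. Integrate \eqref{e:pt} against $\varpi$. The points $z'$ with $t'\geq\ep$ lie in $K$, so we obtain
\[
I\leq C_r\int_\cZ|F|^2t^{a+\frac c2}+Cr^2I+C_r\sup_K|F|^2 ,
\]
with new constants independent of $\eta$, and with $C$ independent of $r$. Choose $r$ with $Cr^2\leq\frac12$, and let $\eta\to0$.
\end{proof}

We now pass to derivatives. The following statement is both an estimate and a regularity result.

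\begin{proposition}\label{p:reg}
Let $s\in\R$, let $k\geq1$ be an integer with $k>s+\frac12$, and put $a=2(k-s)-1$. If $U\in\OO(\Omega)^G$ and $\|U\|_{s-1/2}<\infty$, then
\[
\|U\|_s^2\lesssim\int_\cZ|T^kU|^2\,t^{a+\frac c2}+\|U\|_{s-1/2}^2 .
\]
\end{proposition}

\begin{proof}
Note that $a>0$, and put $B=\|U\|^2_{s-1/2}$. Let $W=\chi(t)T^kU$, where $\chi=1$ on $[0,2\ep]$ and $\chi=0$ for $t\geq3\ep$. Locally, $W$ is a combination with smooth coefficients of the holomorphic functions $\pr_z^\beta U$, $|\beta|\leq k$. Hence $|\db W|\lesssim|\nabla^{\leq k}U|$, and $\int|\db W|^2t^{a+1}\lesssim B$ by \eqref{e:sob}. Lemma~\ref{l:dbar} gives an invariant $v$ with $\db v=\db W$ and $\int_{X\times(0,\ep_0)}|v|^2t^a\lesssim B$. By \eqref{e:ell}, \eqref{e:fub} and \eqref{e:carl},
\[
\int_\cZ|v|^2t^{a+\frac c2}\lesssim B+\int_\cZ(U_k^*)^2t^{a+1+\frac c2}\lesssim B .
\]
The function $F=W-v$ belongs to $\OO(\Omega)^G$, and $\int_\cC|F|^2t^{a+1}\lesssim B$. Thus $\sup_K|F|^2\lesssim B$. Applying Proposition~\ref{p:samp} to $F$, we find
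\begin{equation}\label{e:Tk}
\int_\cC|T^kU|^2t^a\lesssim\int_\cZ|T^kU|^2t^{a+\frac c2}+B .
\end{equation}

The vector fields $T$ and $\ol L$, together with $\C HX$, span the complexified tangent bundle of the collar. So, modulo operators of lower order, a differential operator of order $k$ is the sum of a multiple of $T^k$ and of terms $\Xi P$ and $\ol LP$, where $P$ has order $k-1$ and $\Xi$ is a section of $\C HX$. Since $\ol L$ annihilates holomorphic functions, \eqref{e:cauchy} gives
\[
|\nabla^{\leq k}U|\lesssim|T^kU|+t^{-1/2}U_{k-1}^* .
\]
By \eqref{e:carl}, $\int_\cC(U^*_{k-1})^2t^{a-1}\lesssim B$. Now \eqref{e:Tk} and \eqref{e:sob} finish the proof.
\end{proof}

\section{Sobolev estimates for the Guillemin--Sternberg map}

Let $\mathcal L=L^2(X_G^\circ,\Ve\,dv_{X_G})=L^2(Y,\nu)^G$. On $\mathcal L$ we have the self-adjoint operator
\[
D=\Ve^{-1/2}(-iT)\Ve^{1/2}=-i(T+b),\qquad b=\tfrac12T\log\Ve ,
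\]
and $\|f\|_{X_G,s}=\|(1+D^2)^{s/2}f\|_{\mathcal L}$.

Although $\Ve$ may tend to $0$ at the singular strata, all the functions $T^jb$ are bounded on $Y^\circ$. Indeed, let $\phi_\theta$ be the flow of $T$. The ratio $\Ve(\phi_\theta y)/\Ve(y)$ is the Jacobian of $d\phi_\theta$ on the subspace $\underline{\mathfrak g}_y$. This is a smooth positive function of $\theta$ and of the point $\underline{\mathfrak g}_y$ in a compact Grassmann bundle over $X$.

Since $\nu(Y)<\infty$, it follows that smooth functions on $X_G$ lie in the domain of every power of $D$. Multiplication by such a function is bounded for $\|\cdot\|_{X_G,s}$. This is clear for integers $s\geq0$, and follows for all $s$ by duality and interpolation.

On $Y\times[0,\ep]$, a holomorphic function solves $(\pr_t+D)U=0$ approximately. The next lemma relates such functions to their boundary values.

\begin{lemma}\label{l:ode}
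Let $\gamma>0$ and let $N\geq2\gamma+2$ be an integer. Let $w$ be a smooth map from $[0,\ep]$ to the space of smooth vectors of $D$. Suppose that, for $0<t\leq\ep$,
\[
\|(\pr_t+D)^jw(t)\|\leq t^{-j/2}\psi(t)\quad(0\leq j\leq N),\qquad\|Dw(t)\|\leq t^{-1}\psi(t).
\]
Put $I_0=\int_0^\ep\psi^2t^{2\gamma-1}dt$, $I_1=\int_0^\ep\psi^2t^{2\gamma}dt$ and $B=\|(1+D^2)^{-\gamma/2}w(0)\|^2$. Then $B\lesssim I_0$, and for every $A\geq1$
\[
\int_0^\ep\|w(t)\|^2t^{2\gamma-1}dt\leq C_A(B+I_1)+A^{-2}I_0 .
\]
\end{lemma}

\begin{proof}
Let $P_t$ be the spectral projection of $D$ for $[-A/t,A/t]$. Then $\|e^{\pm\tau D}P_t\|\leq e^A$ for $0\leq\tau\leq t$. The $j$-th derivative of $\tau\mapsto e^{\tau D}P_tw(\tau)$ is $e^{\tau D}P_t(\pr_\tau+D)^jw(\tau)$. Taylor's formula at $\tau=t$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{e:tay}
\begin{split}
\|P_tw(0)-e^{tD}P_tw(t)\|&\leq C_A\Big(t^{1/2}\psi(t)+\int_0^t\tau^{\frac N2-1}\psi(\tau)\,d\tau\Big)\\
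&\leq C_A\big(t^{1/2}\psi(t)+I_1^{1/2}\big).
\end{split}
\end{equation}
By the spectral theorem, $\int_0^\ep\|P_tw(0)\|^2t^{2\gamma-1}dt\asymp B$, with constants depending on $A$. Taking $A=1$ in \eqref{e:tay} and using $I_1\leq I_0$, we get $B\lesssim I_0$. For general $A$, \eqref{e:tay} also gives
\[
\int_0^\ep\|P_tw(t)\|^2t^{2\gamma-1}dt\leq C_A(B+I_1).
\]
Finally, $\|(1-P_t)w(t)\|\leq(t/A)\|Dw(t)\|\leq\psi(t)/A$.
\end{proof}

\begin{proposition}\label{p:apriori}
For every $s\in\R$ and $u\in\A(X)^G$,
\[
\|\sigma_Gu\|_{X_G,s-\frac c4}\lesssim\|u\|_s\lesssim\|\sigma_Gu\|_{X_G,s-\frac c4}+\|u\|_{s-1/2}.
\]
\end{proposition}

\begin{proof}
Let $U$ be the holomorphic extension of $u$. Choose an even integer $k\geq2$ with $k>s+\frac12$, and put
\[
\gamma=k-s+\tfrac c4,\qquad w(t)=(1+D^2)^{k/2}\big(U(\cdot,t)|_Y\big).
\]
Call a function on $Y^\circ\times[0,\ep]$ admissible if it is a polynomial in $b,Tb,T^2b,\dots$ with coefficients smooth on the collar. Admissible functions are bounded, and their class is preserved by $T$ and $\pr_t$. In a chart, $w=\sum_{|\beta|\leq k}f_\beta\,\pr_z^\beta U$ with admissible $f_\beta$.

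The vector field $\pr_t-iT$ is of type $(0,1)$ along $X$. So its $(1,0)$ part is $t\Theta$ for a smooth vector field $\Theta$. For holomorphic $F$, admissible $f$ and an integer $e\geq0$, we thus have
\[
(\pr_t+D)(t^efF)=et^{e-1}fF+t^ef'F+t^{e+1}f\,\Theta F,
\]
with $f'$ admissible. By induction, $(\pr_t+D)^jw$ is a sum of terms $t^{e-q}f\,\pr_z^\beta U$ with $f$ admissible and
\[
|\beta|\leq k+e,\qquad0\leq q\leq e,\qquad e+q\leq j .
\]
By \eqref{e:cauchy}, such a term is $O(t^{-q}U_k^*)$, and $q\leq j/2$. Also $|Dw|\lesssim t^{-1}U_k^*$. Therefore Lemma~\ref{l:ode} applies with $\psi(t)=C\|U_k^*(\cdot,t)\|_{L^2(Y,\nu)}$.

Here $B=\|\sigma_Gu\|^2_{X_G,s-c/4}$. Since $2\gamma-1=2(k-s)-1+\frac c2$, \eqref{e:carl} gives $I_0\lesssim\|u\|_s^2$ and $I_1\lesssim\|u\|_{s-1/2}^2$. The bound $B\lesssim I_0$ is the first inequality of the proposition.

For the second, note that $|w-(-iT)^kU|\lesssim U_{k-1}^*$, and that $\int_\cZ(U^*_{k-1})^2t^{2\gamma-1}\lesssim\|u\|^2_{s-1/2}$ by \eqref{e:carl}. Proposition~\ref{p:reg} and Lemma~\ref{l:ode} now yield
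\begin{align*}
\|u\|_s^2&\leq C\int_0^\ep\|w(t)\|^2t^{2\gamma-1}dt+C\|u\|^2_{s-1/2}\\
&\leq C_A\big(B+\|u\|^2_{s-1/2}\big)+C'A^{-2}\|u\|_s^2 ,
\end{align*}
with $C'$ independent of $A$. Take $A$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
By density, $\sigma_G$ extends to a bounded map on $H^0_b(X)^G_s$, and Proposition~\ref{p:apriori} remains valid there. The inclusion $H^s(X)\subset H^{s-1/2}(X)$ is compact. Hence the extension has closed range and a finite dimensional kernel $\mathcal K$, and \eqref{e:main} follows once we know that $\mathcal K=0$.

There is a nonconstant $f\in\A(X)^G$. To see this, take a nonconstant element of $\OO(\Omega)^G$, which exists since $\ell\geq1$. Approximate it on compact sets by elements of $\OO(\Omega')$, and average over $G$.

Multiplication by $f$ is bounded on both Sobolev scales and commutes with $\sigma_G$, so it preserves $\mathcal K$. If $\mathcal K\neq0$, there are $\lambda\in\C$ and $0\neq u\in\mathcal K$ with $(f-\lambda)u=0$. The holomorphic extensions of $f-\lambda$ and $u$ are then nonzero and have product zero. This is impossible, since $\Omega$ is connected and normal.
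\end{proof}

\section{Extension of CR functions from the reduced space}

It remains to lift a function $f\in\A(X_G)$ to $X$. Until the proof of Theorem~\ref{main}(i), we assume that $\ell\geq2$. On $\Omega_G$ we write $t=-\rho_G$. Norms and integrals on $\Omega_G^\circ$ refer to $\omega_G$.

\subsection{An almost holomorphic extension}

By Borel's lemma and averaging, there is $\tilde f\in C^\infty(\ol\Omega)^G$, supported in the collar, with $\tilde f|_Y=f$ and $\ol L\tilde f=O(t^\infty)$. Its restriction to $Z^\circ$ induces a function on $\Omega_G^\circ$, still called $\tilde f$. Let $\alpha=\db\tilde f$ on $\Omega_G^\circ$.

\begin{lemma}\label{l:flat}
For every $N$ we have $|\alpha|\lesssim t^N$, uniformly on $\Omega_G^\circ$. On the collar, $\omega_G^\ell\asymp dv_{X_G}\,dt$.
\end{lemma}

\begin{proof}
Along $Z^\circ$, the vector field $\pr_t$ is tangent to $Z^\circ$ and orthogonal to the orbits, so it lies in $E_z$. Thus $\ol L$ descends to a $(0,1)$ vector field on $\Omega_G^\circ$, transversal to the boundary, and $\alpha(\ol L)=O(t^\infty)$. Since $f$ is CR, $\alpha$ vanishes on $X_G^\circ$. For any $(0,1)$ vector field $\ol V$, the equation $\db\alpha=0$ reads
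\[
\ol L\big(\alpha(\ol V)\big)=\ol V\big(\alpha(\ol L)\big)+\alpha([\ol L,\ol V]).
\]
By induction on the order, $\alpha$ vanishes to infinite order at every point of $X_G^\circ$.

To obtain uniformity, use the product structure \eqref{e:prod}. The space $E_{(y,t)}$ is the orthogonal complement of $F_1=\underline{\mathfrak g}_y$ in $F_2=T_yY^\circ\oplus\R\pr_t$ for the metric at $(y,t)$, and neither $F_1$ nor $F_2$ depends on $t$. Now $|\alpha|$ is the norm of the restriction to $E_{(y,t)}$ of the smooth form $\db\tilde f$ on $\ol\Omega$. Hence $|\alpha|^2=\Psi(y,F_1,F_2,t)$, where $\Psi$ is a smooth function on the product of a compact flag bundle over $X$ with $[0,\ep_0]$. Taylor's formula in $t$ gives the first assertion.

For the second, the metric of $\omega_G$ is the quotient metric on $F_2/F_1$, and the K\"ahler metric of the collar of $\Omega$ is equivalent to the product metric.
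\end{proof}

\subsection{Solving $\db$ with vanishing boundary values}

Choose $h\in\OO(\Omega_G)$, $h\not\equiv0$, which vanishes on $\Omega_G\setminus\Omega_G^\circ$. Then $M=\{h\neq0\}$ is a Stein manifold contained in $\Omega_G^\circ$.

On a resolution of $\Omega_G$, the function $\rho_G$ is continuous, and plurisubharmonic off an analytic set. So it is plurisubharmonic. The function $\varphi=-\log(-\log|h|)$ is plurisubharmonic where $|h|<1$. By the Chern--Levine--Nirenberg inequality \cite[Chapter III, (3.3)]{D}, the measure $\omega_G^\ell$ has finite mass on compact subsets of $\Omega_G$, and $dd^c\varphi\wedge\omega_G^{\ell-1}$ has finite mass on compact subsets of $\{|h|<1\}$. In particular $M$ has finite volume, by Lemma~\ref{l:flat}.

Fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Put
\[
\chi_j=\chi(-j^{-1}\log|h|),\qquad\kappa_\eta=1-\chi(t/\eta).
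\]
The product $\chi_j\kappa_\eta$ has compact support in $M$. The form $d\chi_j\wedge d^c\chi_j$ is supported in $\{e^{-2j}\leq|h|\leq e^{-j}\}$, and there it is bounded by $Cdd^c\varphi$. Therefore
\begin{equation}\label{e:cut}
\lim_{j\to\infty}\int_{M\cap\{t\geq\eta\}}|d\chi_j|^2=0\qquad\text{for every }\eta>0 .
\end{equation}

Let $L^2_a$ be the space of forms on $M$ which are square integrable against $t^a$. Theorem~\ref{t:hd}, for the trivial bundle with weight $t^a$, shows the following for $a>0$ and $q\geq1$:
\begin{equation}\label{e:solve}
\text{a $\db$-closed $(\ell,q)$ form in $L^2_{a+1}$ is $\db$ of a form in $L^2_a$,}
\end{equation}
and the norm of the solution is bounded by a constant times that of the datum.

\begin{lemma}\label{l:dual}
For every $a\geq3$ there is a function $v_a\in L^2_{-a-1}$ with $\db v_a=\alpha$ on $M$.
\end{lemma}

\begin{proof}
Let $\beta\in L^2_a$ be a $\db$-closed $(\ell,\ell-1)$ form. As $\ell\geq2$, \eqref{e:solve} gives $\beta=\db\gamma$ with $\gamma\in L^2_{a-1}$. Since $\db\alpha=0$,
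\[
\int\chi_j\kappa_\eta\,\alpha\wedge\beta=\pm\int\big(\kappa_\eta\db\chi_j+\chi_j\db\kappa_\eta\big)\wedge\alpha\wedge\gamma .
\]
Let $j\to\infty$, using \eqref{e:cut}. Then let $\eta\to0$, using $|\db\kappa_\eta|\lesssim\eta^{-1}$ and Lemma~\ref{l:flat}. We obtain $\int\alpha\wedge\beta=0$.

For an $(\ell,\ell)$ form $\vartheta\in L^2_{a+1}$, solve $\db\beta=\vartheta$ with $\beta\in L^2_a$. By what we have just proved, $-\int\alpha\wedge\beta$ depends only on $\vartheta$. It is a bounded linear functional of $\vartheta$, because $\alpha\in L^2_{-a}$. So it equals $\int v_a\vartheta$ for some $v_a\in L^2_{-a-1}$. Taking $\vartheta=\db\beta$ for test forms $\beta$, we see that $\db v_a=\alpha$.
\end{proof}

\begin{proposition}\label{p:ext}
There is $U\in\OO(\Omega_G)$ with $|U|\leq\sup|f|$ and
\[
\int_{\Omega_G^\circ}|U-\tilde f|^2t^{-N}<\infty\qquad\text{for every }N .
\]
\end{proposition}

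\begin{proof}
The function $U_a=\tilde f-v_a$ is holomorphic and square integrable on $M$. Near a regular point of $\Omega_G$, choose coordinates which belong to $\OO(\Omega_G)$. Their pull-backs to $\Omega$ have bounded differentials on compact sets, and $p|_Z$ is proper. By Theorem~\ref{t:quot}(c), $\omega_G$ therefore dominates a multiple of the Euclidean form of these coordinates. So $U_a$ is locally square integrable for Lebesgue measure, and it extends holomorphically to the regular part of $\Omega_G$. By normality it extends to $\Omega_G$.

We need a uniqueness principle. Suppose that $F\in\OO(\Omega_G)$ and that $t^{-2}|F|$ is integrable near some point of $X_G^\circ$. Extend the metric smoothly across the boundary near that point, and extend $F$ by zero. The function $F$ is harmonic for $t>0$. Testing against $\kappa_\eta$ times a test function and letting $\eta\to0$, we see that the extension is weakly harmonic. By unique continuation and the connectedness of $\Omega_G^\circ$, $F=0$.

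It follows that $U:=U_a$ does not depend on $a$, which gives the integrability statement.

Let $|\zeta|>\sup|f|$. Then $f'=(f-\zeta)^{-1}$ belongs to $\A(X_G)$. Let $\tilde f'$ and $U'$ be constructed from $f'$ in the same way. The function $(\tilde f-\zeta)\tilde f'-1$ vanishes on $X_G^\circ$, and $\ol L$ annihilates it to infinite order. So it vanishes to infinite order on $X_G^\circ$. The uniqueness principle gives $(U-\zeta)U'=1$. Thus $U$ omits the value $\zeta$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Injectivity follows from (ii). Let $f\in\A(X_G)$, and suppose first that $\ell\geq2$. Regard the function $U$ of Proposition~\ref{p:ext} as an element of $\OO(\Omega)^G$, and put $e(t)=(U-\tilde f)(\cdot,t)|_Y$. Since $\Ve$ is bounded, Lemma~\ref{l:flat} and Proposition~\ref{p:ext} give
\begin{equation}\label{e:dec}
\int_0^\ep\|e(t)\|_{\mathcal L}^2\,t^{-N}dt<\infty\qquad\text{for every }N .
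\end{equation}
As $U$ is bounded, \eqref{e:cauchy} gives $\|D^{2k}e(t)\|\lesssim t^{-2k}$. Hence
\[
\|D^ke(t)\|^2\leq\|e(t)\|\,\|D^{2k}e(t)\|\lesssim t^{-2k}\|e(t)\|,
\]
and this is integrable in $t$ by \eqref{e:dec}. The operator $T^k$ is a combination of $1,D,\dots,D^k$ with bounded coefficients. Therefore
\begin{equation}\label{e:all}
\int_\cZ|T^kU|^2<\infty\qquad\text{for every }k .
\end{equation}

By \eqref{e:sob} with $j=0$, we have $\|U\|_{-1/2}<\infty$. Apply Proposition~\ref{p:reg} successively with $s=0,\frac12,1,\dots$, using \eqref{e:all}. We find that $\|U\|_s<\infty$ for every $s$. So $U$ is the extension of some $u\in\A(X)^G$, and $e$ is continuous up to $t=0$. Then \eqref{e:dec} forces $e(0)=0$, that is, $\sigma_Gu=f$. Moreover $\sup|u|\leq\sup|f|$ by Proposition~\ref{p:ext}, and the reverse inequality is trivial.

If $\ell=1$, then $f$ is by definition the boundary value of some $U\in\OO(\Omega_G)$ which is smooth on the compact bordered surface $\Omega_G\cup X_G$. So $|U|\leq\sup|f|$ and \eqref{e:all} holds. We conclude with Proposition~\ref{p:reg} as before.
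\end{proof}

The last assertion of Theorem~\ref{main} follows from (i) and (ii) by completion.

\begin{proof}[Proof of Corollary~\ref{cor}]
The operator $T$ preserves $\A(X)^G$ and commutes with the bijection $\sigma_G$. So $\sigma_G$ identifies the eigenspaces. The flow of $T$ is isometric, so $T\Ve=0$. Hence $\|f\|_{X_G,s}=(1+m^2)^{s/2}\|f\|_{\mathcal L}$ for $f\in\A_m(X_G)$, and the norm estimate is \eqref{e:main} with $s=0$. The estimate for the kernels follows, because the value of a reproducing kernel at $(y,y)$ is the supremum of $|u(y)|^2$ over the unit ball.
\end{proof}

We close with the two examples announced in the introduction.

\begin{example}\label{ex1}
Let $S^1$ act on $X=S^5\subset\C^3$ with weights $(1,-1,0)$. Then $Y=\{|z_1|=|z_2|\}$, $c=1$, and $\Ve$ is proportional to $|z_1|$. The invariant monomials $u=(z_1z_2)^jz_3^k$ are orthogonal eigenfunctions of $T$, of degree $m=2j+k$. Up to constant factors,
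\[
\|u\|_0^2=\frac{j!^2\,k!}{(m+2)!},\qquad\int_{X_G^\circ}|u|^2dv_{X_G}=\frac{(2j)!\,k!}{4^j(m+1)!}.
\]
The ratio of the second quantity to the first is $\asymp(m+1)/\sqrt{j+1}$. It has order $m$ for $j=0$ and order $m^{1/2}$ for $k=0$. So, without the weight $\Ve$, no shift of the Sobolev order makes $\sigma_G$ bounded with closed range. With the weight, the ratio is $\asymp(m+1)^{1/2}$ for all $j$ and $k$, as Corollary~\ref{cor} asserts.
\end{example}

\begin{example}\label{ex2}
Let $SO(N)$, $N\geq4$, act on the first summand of $\C^N\oplus\C$, and let $X$ be the unit sphere. Then $Y$ consists of the points $(z,z')$ with $z\in e^{i\theta}\R^N$ for some $\theta$, and $\dim X_G=3$. Put $q=z_1^2+\dots+z_N^2$. On $Y$ we have $|q|=|z|^2$, and the circle $\{z=0\}$ has codimension $N+1$ in $Y$. So $1/q$ is a CR function on $X_G^\circ$ which lies in $L^2(\Ve\,dv_{X_G})$.

It does not belong to $H^0_b(X_G)_0$. Otherwise Theorem~\ref{main} would give a CR function $u$ on $X$ with $qu=1$, whereas $q$ has zeros in the ball. Thus, in the singular case, the kernel of $\db_b$ in the weighted $L^2$ space of the open stratum can be strictly larger than the reduced quantum space.
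\end{example}

\end{document}
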